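\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}{Definition}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbold}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\proof}{\noindent\emph{Proof:}\ }

\title{{\bf On the Decay Rate of the Cluster Size Distribution for
Percolation on Transitive Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bandyopadhyay, Steif and Tim\'ar proved that, for Bernoulli percolation on a
Cayley graph, the probability that a given vertex lies in a cluster of exactly
$n$ vertices has an exponential rate of decay. We give a short, self-contained
proof which uses no group theory and applies to every transitive graph.
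\end{abstract}

\section{Introduction}
\label{Sec:Introduction}

Large finite clusters are among the basic objects of percolation theory. On
$\Zbold^d$, it has been known since the work of Kunz and Souillard \cite{KS78}
that the probability of a cluster of size $n$ has an exponential rate of decay;
see also Chapter 6 of \cite{Gri99}. The argument places two clusters side by
side, joins them, and appeals to subadditivity. On a general graph it is not
clear that two clusters can be placed side by side. Bandyopadhyay, Steif and
Tim\'ar nevertheless proved that the rate exists on all Cayley graphs
\cite[Theorem 1]{BST10}. Our purpose is to give a simpler proof of their
theorem, in the following more general form.

We write $C$ for the cluster of a fixed vertex $o$ in Bernoulli bond
percolation, and $|C|$ for its number of vertices.

\begin{Theorem}
\label{Thm:decay}
Let $G$ be an infinite, connected, locally finite, transitive graph, for
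instance a Cayley graph of an infinite finitely generated group. Then for every
$p\in(0,1)$ the limit
\[
\zeta(p):=\lim_{n\to\infty}-\frac1n\log\Pbb_p\left(|C|=n\right)
\]
exists and is finite.
\end{Theorem}

The proof in \cite{BST10}, the only earlier one we know for all Cayley graphs,
translates one cluster until it is disjoint from the other, and then joins the
two by a path. A volume count shows that the path can be taken short if the
graph has at least cubic growth. The classification of growth rates, which
rests on Gromov's theorem, reduces the remaining cases to linear and quadratic
growth, and these are treated by structure theorems.

We keep the plan of \cite{BST10}, which is to join two clusters by a short path
at a subexponential cost, but we \emph{let the clusters overlap} in a small
number of vertices. This changes very little in the joining step, since the
probability weight of a union is at least the product of the weights. In
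return, the volume count needs only that balls of radius $r$ have somewhat more
than $r^{5/4}$ vertices. That much growth follows from packing four balls into
a larger one, an observation of Benjamini, Finucane and Tessera
\cite[Section 4.2]{BFT}, unless the whole graph lies within bounded distance of
a geodesic. In the latter case the clusters can be laid end to end. Moreover,
we average over all clusters of a given size rather than over the translates of
one cluster, so no group is needed.

\medskip\noindent
{\bf Remark:} The sign of $\zeta(p)$ is a separate matter, which we do not
study. Hermon and Hutchcroft \cite{HH21} showed that, for $p_c<p<1$, the size
of a finite cluster on a transitive graph has an exponential tail exactly when
the graph is nonamenable. They work with a rate defined by an upper limit.

\medskip
Section \ref{Sec:Definitions} sets up the notation and records the properties
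of cluster weights that we need. Section \ref{Sec:Limit} contains the proof of
Theorem \ref{Thm:decay}. No result from the references is assumed.

\section{Definitions and notations}
\label{Sec:Definitions}

Fix $G$ and $p$ as in Theorem \ref{Thm:decay}. \emph{Transitive} means that any
vertex can be mapped to any other by an automorphism. Hence all vertices have
the same degree $d$, and all balls of radius $r$ have the same number $g(r)$ of
vertices. Distances and diameters are always measured in $G$. Under $\Pbb_p$,
the edges are independently open with probability $p$, and the \emph{clusters}
are the components of the graph formed by all vertices and the open edges. Put
\[
\pi_n:=\Pbb_p\left(|C|=n\right),\qquad q:=p(1-p).
\]
Constants, including those implicit in $O(\cdot)$, depend only on $G$ and $p$.

\begin{Definition}
An \emph{animal} is a nonempty, finite, connected subgraph $A$ of $G$, not
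necessarily induced. Its \emph{size} $|A|$ is its number of vertices, $E(A)$ is
its edge set, and $\partial A$ is the set of edges of $G$ outside $E(A)$ with
at least one endpoint in $A$. Its \emph{weight} is
\[
w(A):=p^{|E(A)|}(1-p)^{|\partial A|}.
\]
The weight $w(\FF)$ of a family $\FF$ of animals is the sum of the weights of
its members.
\end{Definition}

The weight $w(A)$ is the probability that $A$ is a cluster. So $\pi_n>0$ for
all $n\ge1$ and, by transitivity, the animals of size $m$ containing any given
vertex have total weight $\pi_m$. Summing over the vertices of a finite set $S$
gives
\begin{equation}
\label{Equ:average}
\sum_{B:\,|B|=m}w(B)\,|B\cap S|=|S|\,\pi_m ,
\end{equation}
where $|B\cap S|$ counts vertices. Next, suppose that an animal $K$ is the
union of animals $A_1,\dots,A_k$, which may overlap. Then
$E(K)=\bigcup_i E(A_i)$ and $\partial K\subseteq\bigcup_i\partial A_i$, so
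\begin{equation}
\label{Equ:union}
w(K)\ge w(A_1)\cdots w(A_k).
\end{equation}

Finally, we fix a two-sided geodesic $L=(x_i)_{i\in\Zbold}$ with $x_0=o$, so
that $\dist(x_i,x_j)=|i-j|$. To obtain one, take geodesics of length $2k$, move
their midpoints to $o$ by automorphisms, and use local finiteness to extract a
limit as $k\to\infty$.

\section{Existence of the decay rate for transitive graphs}
\label{Sec:Limit}

We need two lemmas. The first will allow us to disregard small errors in the
size of a cluster.

\begin{Lemma}
\label{Lemma:step}
There is a constant $c_1$ such that
$(c_1n)^{-1}\le\pi_{n+1}/\pi_n\le c_1n$ for all $n\ge1$.
\end{Lemma}

\proof
Consider the pairs $(A,A')$ of animals containing $o$, of sizes $n$ and $n+1$,
such that $A$ arises from $A'$ by deleting one vertex and the edges at it. Each
$A$ belongs to at least one pair and to at most $2^d dn$ pairs. Each $A'$
belongs to at least one pair (delete a leaf of a spanning tree, other than $o$)
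and to at most $n$ pairs. Within a pair, only the $d$ edges at the deleted
vertex can contribute differently to the two weights, so
$q^d\le w(A')/w(A)\le q^{-d}$. Summing over all pairs gives the claim with
$c_1=2^d d\,q^{-d}$. \qed

The second lemma says that every animal has plenty of partners which are close
to it and barely overlap it.

\begin{Lemma}
\label{Lemma:partners}
Let $N$ be larger than a suitable constant and put $r:=\lfloor N^{8/9}\rfloor$.
Let $1\le m\le N$, and let $A$ be an animal with $|A|\le N$. Then the family
\[
\BB(A):=\left\{B:\ |B|=m,\ \dist(A,B)\le r,\ |A\cap B|\le r\right\}
\]
has weight at least $\pi_m/N^3$.
\end{Lemma}

\proof
\emph{Case 1: the distance to $L$ is unbounded on $G$.}
Given an integer $s\ge0$, choose a vertex $y$ at distance exactly $2s+1$ from
$L$, and let $x_i$ be a nearest point of $L$. The balls of radius $s$ around
$y$, $x_{i-2s-1}$, $x_i$ and $x_{i+2s+1}$ are disjoint and lie in the ball of
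radius $3s+1$ around $x_i$. Thus $g(3s+1)\ge4g(s)$. By induction
$g((3^k-1)/2)\ge4^k$, and so $g(r)\ge\frac14r^{\log_34}$. Since
$\log_34>5/4$ and $r^{9/4}\sim N^2$, we have $g(r)\ge2N^2/r$ for large $N$.

Now use (\ref{Equ:average}) twice. Taking $S$ to be the ball of radius $r$
around a vertex of $A$, and using $|B\cap S|\le N$, we see that the animals of
size $m$ within distance $r$ of $A$ have weight at least
$g(r)\pi_m/N\ge2N\pi_m/r$. Taking $S$ to be the vertex set of $A$, we see that
those with $|A\cap B|>r$ have weight at most $N\pi_m/r$. Hence
$w(\BB(A))\ge N\pi_m/r\ge\pi_m$.

\medskip\noindent
\emph{Case 2: all vertices are within some distance $D\in\Zbold$ of $L$.}
Give each vertex $v$ a height $h(v)\in\Zbold$ with $\dist(v,x_{h(v)})\le D$.
Then
\begin{equation}
\label{Equ:height}
\bigl|\dist(v,x_i)-|h(v)-i|\bigr|\le D,\qquad
\bigl|\dist(u,v)-|h(u)-h(v)|\bigr|\le2D .
\end{equation}
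Let $\FF(y,\ell)$ be the family of animals of size $m$ that lie in the ball of
radius $\ell+D$ around $y$ and have diameter at least $2\ell-1-2D$. By
transitivity, its weight does not depend on the vertex $y$.

Suppose that $B$ has size $m$ and contains $o$, and set
\[
\ell:=\left\lceil\tfrac12\left(\max_Bh-\min_Bh\right)\right\rceil,\qquad
i:=\min_Bh+\ell .
\]
Then $B\in\FF(x_i,\ell)$ by (\ref{Equ:height}). Since $|h|<m+D$ on $B$, at most
$2(m+D)^2\le N^3$ pairs $(i,\ell)$ arise in this way. So there is an $\ell$
such that $w(\FF(y,\ell))\ge\pi_m/N^3$ for every $y$.

Let $a$ be a highest vertex of $A$, and put $j:=h(a)+\ell+2D+1$. It suffices to
show that $\FF(x_j,\ell)\subseteq\BB(A)$. If $B\in\FF(x_j,\ell)$, then by
(\ref{Equ:height}) all heights in $B$ lie in the interval
\[
\left[h(a)+1,\ h(a)+2\ell+4D+1\right],
\]
and two of them differ by at least $2\ell-1-4D$. Thus $B$ is disjoint from $A$
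and has a vertex of height at most $h(a)+8D+2$. That vertex is within distance
$10D+2\le r$ of $a$. \qed

\noindent
\emph{Proof of Theorem \ref{Thm:decay}:}
Put $a_n:=-\log\pi_n\ge0$. We first show that, for some constant $c_2>0$,
\begin{equation}
\label{Equ:subadditive}
a_{n+m}\le a_n+a_m+c_2(n+m)^{9/10}\qquad\mbox{for all }n,m\ge1 .
\end{equation}
By enlarging $c_2$, we may assume that $N:=n+m$ is large enough for Lemma
\ref{Lemma:partners}. Let $r$ be as in that lemma.

Consider the pairs $(A,B)$ with $o\in A$, $|A|=n$ and $B\in\BB(A)$. For each
pair choose a shortest path $P$ from $A$ to $B$ (a single vertex if they meet),
and put
\[
K:=A\cup B\cup P .
\]
Then $K$ is an animal containing $o$, and $N-r\le|K|\le N+r$. Since
$|P|\le r+1$, inequality (\ref{Equ:union}) gives
\[
w(K)\ge q^{d(r+1)}\,w(A)\,w(B).
\]

We claim that a given $K$ comes from at most $N^{O(r)}$ pairs. Let $T$ be the
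set of vertices of $(A\cap B)\cup P$, so that $|T|\le r+1$. An edge of $K$ in
$\partial A$ belongs to $B$ or to $P$, and therefore has an endpoint in $T$.
Thus $A$ is a component of a graph obtained from $K$ by deleting at most
$d(r+1)$ edges. By symmetry, so is $B$. As $K$ has at most $2N$ vertices and at
most $dN$ edges, there are at most $2N(dN+1)^{d(r+1)}$ possibilities for each
of $A$ and $B$. This proves the claim.

Summing over the pairs, we obtain
\[
\frac{\pi_n\pi_m}{N^3}\ \le\ \sum_{(A,B)}w(A)\,w(B)
\ \le\ N^{O(r)}\sum_{k=N-r}^{N+r}\pi_k\ \le\ N^{O(r)}\,\pi_N ,
\]
where the first inequality is Lemma \ref{Lemma:partners} and the last follows
from Lemma \ref{Lemma:step}. Since $r\log N=O(N^{9/10})$, this proves
(\ref{Equ:subadditive}).

That (\ref{Equ:subadditive}) forces $a_n/n$ to converge is a special case of a
theorem of de Bruijn and Erd\H{o}s \cite[Theorem 23]{BE52}; here is the
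argument. Fix $m$. By (\ref{Equ:subadditive}), we have
$a_{2n}/(2n)\le a_n/n+c_2(2n)^{-1/10}$ for all $n$. Since
$\sum_{i\ge1}2^{-i/10}<14$, it follows that
\[
\frac{a_{2^jm}}{2^jm}\le\lambda_m:=\frac{a_m}{m}+14c_2\,m^{-1/10}
\qquad\mbox{for all }j\ge0 .
\]
Any $N\ge m$ is the sum of at most $1+\log_2N$ numbers of the form $2^jm$ and a
remainder smaller than $m$. With $a_0:=0$, repeated use of
(\ref{Equ:subadditive}) gives
\[
a_N\le\lambda_mN+\max_{0\le i<m}a_i+c_2N^{9/10}(1+\log_2N).
\]
Hence $\limsup_Na_N/N\le\lambda_m<\infty$ for every $m$. As
$\liminf_m\lambda_m=\liminf_ma_m/m$, the limit exists and is finite. \qed

\noindent
{\bf Remarks:}
The last step shows that $\zeta(p)\le\lambda_n$ for every $n$. In other words,
\[
\Pbb_p\left(|C|=n\right)\le\exp\left(-\zeta(p)\,n+14c_2\,n^{9/10}\right)
\qquad\mbox{for all }n\ge1 .
\]

The gain from allowing overlaps can be seen in $\Zbold^2$. Take a horizontal
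and a vertical segment, each with $n$ vertices. The translations that make them
collide fill an $n\times n$ square, so a volume count in a ball of radius
$o(n)$ cannot produce disjoint copies. Yet each collision involves only one
vertex.

Question 3 of \cite{BST10} asks whether two finite subgraphs of a transitive
graph can always be made disjoint, and at bounded distance from each other, by
applying an automorphism to one of them. Our proof avoids this question and
does not answer it.

\end{document}
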